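# Time-Bounded Reachability for Hybrid Automata Beyond Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-bounded reachability for rectangular hybrid automata is known to be NEXPTIME-complete when every variable is monotone, and undecidable in general. We determine how many non-monotone variables can be allowed. With one, the problem is still NEXPTIME-complete. With two, it is undecidable, even if the only other variable is a clock and there are no resets. The upper bound holds for a larger class, which also admits polyhedral flows and any number of further non-monotone variables subject to global bounds and nested equality tests. For this class, the whole time-bounded reachability relation has an existential definition of exponential size in linear real arithmetic.

## 1. Definitions and results

### 1.1 The model

Intervals in the syntax of an automaton have endpoints in $\mathbb Z\cup\{\pm\infty\}$ and may be open, closed or half-open. A *box* is a product of intervals. Numbers are written in binary.

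An *automaton* $H$ has a set $X$ of $d$ real variables and finitely many locations and edges.

- Each location $\ell$ has an invariant box $\mathrm{Inv}(\ell)$ and a *flow* $\mathrm{Flow}(\ell)\subseteq\mathbb R^X$. The flow is given by a conjunction of strict or non-strict linear inequalities with integer coefficients.
- Each edge has a source, a target, a guard box $g$, a set $Y\subseteq X$ of reset variables, and an interval $r_x$ for each $x\in Y$.

The automaton is *rectangular* if its flows are boxes, and *singular* if they are points.

A *state* is a pair $(\ell,v)$ with $v\in\mathrm{Inv}(\ell)$. There are two kinds of *steps* between states:

- a *delay* $(\ell,v)\to(\ell,v+tf)$ of duration $t>0$, where $f\in\mathrm{Flow}(\ell)$;
- an *edge step* $(\ell,v)\to(\ell',v')$, where $v\in g$, $v'_x\in r_x$ for $x\in Y$, and $v'_x=v_x$ otherwise.

A *run* is a finite sequence of consecutive steps. Delays can be subdivided, because invariants are convex.

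*Time-bounded reachability* (TBR) asks, given $H$, locations $\ell_0,\ell_f$ and $T\in\mathbb N$, whether a run of duration at most $T$ leads from $(\ell_0,0)$ to $\ell_f$. The papers [1, 2] do not check the invariant after the last edge of a run, which makes no difference to our results.

A variable $x$ is **monotone** if each location can be given a direction $\mathrm{dir}_x(\ell)\in\{+1,-1\}$ such that

- $\mathrm{dir}_x(\ell)f_x\ge0$ for all $f\in\mathrm{Flow}(\ell)$, and
- every edge that changes the direction resets $x$.

This includes variables whose rate is always non-negative or always non-positive.

### 1.2 Previous results

Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell [1] proved that TBR is decidable for rectangular automata with non-negative rates. They also proved it undecidable when rates of both signs are allowed, and when guards may contain diagonal constraints $x-y\sim c$. Their two reductions use six non-monotone variables and sixteen variables, respectively.

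To my knowledge, the strongest subsequent result is by the same authors [2]. It states that TBR is NEXPTIME-complete for rectangular automata in which each variable has always non-negative or always non-positive rates. They also show that the states reachable within time $T$ are computable.

A related result of Blondin and Haase [3] is that reachability in continuous vector addition systems with states is existentially definable in linear arithmetic. These systems have non-monotone variables, but no resets or zero tests. Adding zero tests makes reachability undecidable [4].

### 1.3 New results

An edge **accesses** $x$ if its guard constrains $x$, if it resets $x$, or if the invariant interval of $x$ differs between its source and target.

An automaton is **nested** if $X=M\sqcup\{y_1,\dots,y_k\}$, the variables in $M$ are monotone, and the following holds.

> **(N)** If an edge accesses $y_i$ with $i\ge2$, then its guard requires each of $y_1,\dots,y_i$ to equal a constant.

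We regard the partition, the order and the directions as part of the input.

Condition (N) is vacuous when $k\le1$, so $y_1$ may be tested, reset and constrained freely. Variables that no edge accesses can always be appended to the list. Thus a nested automaton may contain, all at once:

- any number of monotone variables;
- one unrestricted variable;
- any number of variables that rise and fall within fixed bounds, such as tank or battery levels.

A *formula* means an existential formula of linear real arithmetic, with elements of finite sets coded by integers. Satisfiability of formulas is in NP: guess the disjuncts and solve a linear program.

**Theorem 1.**

1. *Let $H$ be nested, with all flows contained in $[-R,R]^X$ for an integer $R\ge1$. The relation*
$$\{(s,t,s') : H\text{ has a run from }s\text{ to }s'\text{ of duration }t\le T\}$$
*is defined by a formula computable in time $(R(T+1))^{O(1)}|H|^{O(d^2)}$.*
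2. *TBR is NEXPTIME-complete for nested automata with bounded flows. It remains so if the rate of a monotone variable may also range over an unbounded interval, independently of the other rates.*

**Theorem 2.** *TBR is undecidable for $T=4$ and singular automata with no invariants and three variables $x,y,z$, where $z$ has rate 1 and is never reset. This holds in each of two settings.*

- *(a) There are no resets, and guards only test variables for equality with constants.*
- *(b) All rates are non-negative, resets are to 0, and guards may also use the single diagonal constraint $x=y$.*

**Corollary 3.** *For rectangular automata with bounded rates and at most $k$ non-monotone variables, TBR is NEXPTIME-complete if $k\le1$ and undecidable if $k\ge2$.*

Theorem 1 strictly extends the decidable classes of [1, 2] at no cost in complexity. By quantifier elimination, it also makes the infimum cost of time-bounded reachability computable for cost rates of either sign, since a cost is a variable that no edge accesses.

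The method of [1, 2] shortens a run, keeping its endpoints, to a length bounded in terms of $H$ and $T$. No such bound exists for nested automata. Take two locations with rates $(\dot x,\dot y,\dot z)=(-1,1,1)$ and $(1,-1,1)$, invariant $x,y\ge0$, and unguarded edges between them. From $(\varepsilon,0,0)$, reaching $z=1$ takes at least $1/\varepsilon$ delays.

We keep two ideas from [1, 2]: cutting time into short windows, and singling out the first and last reset of a variable. We replace run shortening by a closure lemma that can be applied repeatedly. It adapts the forward/backward support argument of Fraca and Haddad [5] and of Blondin and Haase [3] to relations given by formulas. Condition (N) is modelled on Reinhardt's nested zero tests [6].

## 2. Reduction to homogeneous automata

An automaton is *homogeneous* if 0 is the only finite endpoint in its guards, invariants and resets. These constraints then depend only on signs.

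Let $H$ be as in Theorem 1(1). Append to $y_1,\dots,y_k$ a variable $\tau$ with rate 1 and invariant $\mathbb R$, which no edge accesses. It records elapsed time, and lets us assume $k\ge1$.

Let $K$ consist of 0 and all finite endpoints in the guards, invariants and resets of $H$. For $c\in K$, let $N_c$ be the largest open interval that contains $c$ and no other element of $K$. Then $(c-1,c+1)\subseteq N_c$. Put
$$C_c=\{a:[a-\tfrac15,a+\tfrac15]\subseteq N_c\}.$$

For each interval $I$ whose finite endpoints lie in $K$, there is a unique, possibly empty, interval $I^c$ with no finite endpoint other than 0 such that
$$a\in I\iff a-c\in I^c\qquad\text{for all }a\in N_c.\tag{1}$$
We apply this notation to boxes coordinatewise.

Define a homogeneous automaton $H^\circ$ as follows.

- Its locations are the pairs $(\ell,c)$ with $c\in K^X$. We call $c_x$ the *anchor* of $x$. The flow is $\mathrm{Flow}(\ell)$ and the invariant is $\mathrm{Inv}(\ell)^c$.
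- An edge of $H$ from $\ell$ to $\ell'$ gives an edge from $(\ell,c)$ to $(\ell',c')$ whenever $c$ and $c'$ agree outside $Y$. Its guard is $g^c$, and it resets each $x\in Y$ into $r_x^{c'_x}$.

Discard locations with empty invariants and edges with empty guards.

The size of $H^\circ$ is $|H|^{O(d)}$. It is nested, because no new accesses are created and every surviving equality guard becomes a zero test.

A *lifetime* of $x$ in a run is a maximal sequence of consecutive states with no reset of $x$ between them.

**Lemma 4.** *Let $(\ell,v)$ and $(\ell',v')$ be states of $H$ with $v'_\tau-v_\tau\le1/(5R)$. Then $H$ has a run from the first to the second if and only if there are $c,c'\in K^X$ such that*

- *$v_x\in C_{c_x}$ and $v'_x\in C_{c'_x}$ for all $x$, and*
- *$H^\circ$ has a run from $((\ell,c),v-c)$ to $((\ell',c'),v'-c')$.*

*Proof.* The anchor of $\tau$ never changes. So, in either automaton, such a run has duration at most $1/(5R)$. Hence two values of a variable in the same lifetime differ by at most $1/5$.

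Take a run of $H$. For each lifetime of each variable, choose one of its values $a$ and an element $c\in K$ nearest to $a$. Every other element of $K$ is at distance at least $1/2$ from $a$, and none lies between $a$ and $c$. Hence $(a-\frac12,a+\frac12)\subseteq N_c$, and all values in the lifetime lie in $C_c$. Use $c$ as the anchor of the lifetime and subtract it from these values. By (1), the result is a run of $H^\circ$.

Conversely, take a run of $H^\circ$ as in the statement. We arrange that each value plus its anchor $c$ lies in $N_c$. For the first and last lifetime of a variable, this follows from the conditions on $v$ and $v'$.

Consider any other lifetime. If its values are all positive, translate them so that the least is $1/5$. If they are all negative, translate them so that the greatest is $-1/5$. This preserves signs and the changes within the lifetime, so we still have a run. In the remaining case, the values already lie in $[-\frac15,\frac15]$. In every case they now lie in $(-1,1)$.

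Adding the anchors gives a run of $H$, by (1). ∎

## 3. Closures of stable relations

Let $Q$ be a set of $n$ *modes*. We consider relations on $Q\times\mathbb R^d$ and write composition by juxtaposition, from left to right. The relation $E^{\le m}$ means at most $m$ steps of $E$. Both it and $E^*$ contain the identity.

Let $V\subseteq\mathbb R^d$ be a product whose factors are among $\{0\}$, $[0,\infty)$, $(-\infty,0]$ and $\mathbb R$. A relation $E\subseteq(Q\times V)^2$ is **$V$-stable** if
$$(p,u)\,E\,(q,v)\ \Longrightarrow\ (p,\lambda u+w)\,E\,(q,\lambda v+w)\qquad\text{for all }\lambda>0,\ w\in V.$$
We do not assume that $E$ is convex or closed.

**Lemma 5.** *From a formula of size $S$ defining a $V$-stable relation $E$, one can construct in polynomial time a formula of size $(nd)^{O(1)}S$ defining $E^*$.*

*Proof.* After changing signs, no factor of $V$ is $(-\infty,0]$. Let $B$ be the set of coordinates with factor $[0,\infty)$. Write $\operatorname{supp}u=\{i\in B:u_i>0\}$, and put $m=2n(d+1)$.

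**Claim.** For $u,v\in V$, we have $(q,u)E^*(q,v)$ if and only if there are $u',v',a,b\in V$ with
$$(q,u)E^{\le m}(q,u'),\qquad(q,a)E^{\le m}(q,b),\qquad(q,v')E^{\le m}(q,v),$$
$$b-a=v'-u',\qquad\operatorname{supp}a\subseteq\operatorname{supp}u'\cap\operatorname{supp}v'.$$

*Sufficiency.* By the support condition, there is an integer $N\ge1$ with $a_i/N\le\min(u'_i,v'_i)$ for all $i\in B$. Put $w_j=u'+\frac jN(v'-u')$ for $0\le j\le N$. Then $w_j-a/N\in V$.

Scale the path from $(q,a)$ to $(q,b)$ by $1/N$, and translate it by $w_j-a/N$. This gives a path from $(q,w_j)$ to $(q,w_{j+1})$. Together these paths connect $(q,u')$ to $(q,v')$.

*Necessity.* Take a path $(q_0,u_0),\dots,(q_h,u_h)$ from $(q,u)$ to $(q,v)$. Put
$$\Delta_j=u_j-u_{j-1},\qquad P_j=\bigcup_{i\le j}\operatorname{supp}u_i,\qquad P=P_h.$$

We first construct $u'$ and $v'$. Suppose $w\in V$ has support $P_{j-1}$. For small enough $\varepsilon\in(0,\frac12)$, the vector $w-\varepsilon u_{j-1}$ lies in $V$ and still has support $P_{j-1}$. Stability gives
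$$(q_{j-1},w)\,E\,(q_j,w+\varepsilon\Delta_j),\qquad\operatorname{supp}(w+\varepsilon\Delta_j)=P_j.\tag{2}$$

The sets $P_j$ increase, so the sequence of pairs $(q_j,P_j)$ takes at most $n(d+1)$ values. Erase its loops. Starting from $u$, apply (2) to each remaining step. In at most $m$ steps we reach $(q,u')$, where
$$u'=u+\sum_j\varepsilon_j\Delta_j,\qquad0\le\varepsilon_j<\tfrac12,\qquad\operatorname{supp}u'=P.$$

The inverse of $E$ is also stable. The same argument on the reversed path gives $v'=v-\sum_j\varepsilon'_j\Delta_j$, with $0\le\varepsilon'_j<\frac12$, $\operatorname{supp}v'=P$ and $(q,v')E^{\le m}(q,v)$. Therefore
$$v'-u'=\sum_j\gamma_j\Delta_j,\qquad\gamma_j=1-\varepsilon_j-\varepsilon'_j>0.$$

We now construct $a$ and $b$. Form the multigraph on $Q$ with an arc $j$ from $q_{j-1}$ to $q_j$ for each $j$. Each arc $j$ lies on a closed walk $W_j$ based at $q$ of length less than $2n$.

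Divide the weight $\gamma_j$ equally among all occurrences of arc $j$ in $W_1,\dots,W_h$. Let $e_i$ be the weighted sum of the vectors $\Delta_j$ along $W_i$. Then $\sum_ie_i=v'-u'$.

By Carathéodory's theorem for cones, $v'-u'$ is a positive combination of at most $d$ of the $e_i$. Rescale the weights of the corresponding walks and concatenate the walks. We obtain a closed walk $j_1,\dots,j_r$ at $q$, with $r\le m$, and weights $\lambda_i>0$ such that
$$\sum_{i=1}^r\lambda_i\Delta_{j_i}=v'-u'.$$

Let $a$ be zero outside $P$ and large on $P$, and put $a^{(i)}=a+\sum_{l\le i}\lambda_l\Delta_{j_l}$. All $u_j$ vanish on $B\setminus P$. So, if $a$ is large enough on $P$, then $a^{(i-1)}-\lambda_iu_{j_i-1}\in V$ for every $i$. Stability gives
$$(q_{j_i-1},a^{(i-1)})\,E\,(q_{j_i},a^{(i)}).$$
Taking $b=a^{(r)}$ proves the claim.

The claim gives a formula, with $3m$ copies of the formula for $E$, for the relation $C$ consisting of the pairs in $E^*$ whose two modes agree.

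Cut an arbitrary path at its last visit to its initial mode, take the next step, and repeat. That mode never occurs again, so there are at most $n$ rounds. Hence $E^*=(C\,E^{\le1})^n$, which gives the required formula. ∎

## 4. Reachability in homogeneous nested automata

No time bound is needed in this section.

**Proposition 6.** *The reachability relation of a homogeneous nested automaton $A$ with $k\ge1$ is defined by a formula computable in time $(2^d|A|)^{O(k)}$.*

### 4.1 Normalisation

Call a step *gentle* unless $y_1$ is positive at one end and negative at the other.

Split each edge that resets $y_1$ into two edges, through a new location with empty flow. The first edge acts like the old one, except that it resets $y_1$ to 0. The second only performs the old reset of $y_1$. The new location has the directions and invariant of the old target, except that $y_1$ is unconstrained.

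This preserves (N) and reachability between old states. All edge steps are now gentle. A delay that is not gentle can be split at the moment when $y_1=0$. So it suffices to consider gentle steps.

### 4.2 Hiding monotone variables

A monotone variable may change sign arbitrarily often, because it may be reset. We show that between two resets only its sign needs to be recorded.

For a state $s=(\ell,v)$ and a set $D\subseteq M$ of *hidden* variables, define the *configuration* $\alpha_D(s)=(q,u)$. Its mode is
$$q=(\ell,D,(\operatorname{sgn}v_x)_{x\in M}),$$
and $u$ is $v$ with the coordinates in $D$ set to 0. The set $Q$ of modes has size $n\le6^d|A|$.

There is an *abstract step* $\alpha_D(s)\Rightarrow\alpha_{D'}(s')$ whenever $s\to s'$ is a gentle step that resets every variable in the symmetric difference of $D$ and $D'$. We call $s\to s'$ a *witness*.

Abstract steps are defined by a formula of size polynomial in $n$ and $|A|$. Indeed, the condition $(v'-v)/t\in\mathrm{Flow}(\ell)$ becomes linear after multiplication by $t>0$.

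The *type* of a configuration assigns to each $x\in M$ the symbol $*$ if $x$ is hidden, and its sign otherwise.

**Lemma 7.** *If $\alpha_\emptyset(s)\Rightarrow^*\alpha_\emptyset(s')$, then $s\to^*s'$. Conversely, if $s\to^*s'$, then there is such an abstract path along which the type changes at most $6d$ times.*

*Proof.* Take an abstract path and fix a witness for each step. These witnesses determine the lifetimes. During a lifetime, a variable is either always hidden or never hidden.

Since $A$ is homogeneous, it suffices to assign values in each hidden lifetime that have the recorded signs and change by the same amounts as in the witnesses.

Consider such a lifetime of $x$. By symmetry, assume its direction is $+1$. Let its signs be $\sigma_0,\dots,\sigma_h$, and let its $j$-th witness take $x$ from $a_j$ to $b_j$. Then $b_j\ge a_j$, $\operatorname{sgn}a_j=\sigma_{j-1}$ and $\operatorname{sgn}b_j=\sigma_j$. In particular, the signs are non-decreasing.

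We need $w_0,\dots,w_h$ with $w_j-w_{j-1}=b_j-a_j$ and $\operatorname{sgn}w_j=\sigma_j$. One value determines all the others. Choose it as follows.

- If all signs are positive, put $w_0=1$.
- If all signs are negative, put $w_h=-1$.
- If some $\sigma_j=0$, put $w_j=0$.
- Otherwise some step $j$ goes from negative to positive. Put $w_j=b_j$.

In the last two cases, the values agree with the witnesses on every step that touches or crosses 0. In all cases, monotonicity gives the remaining signs.

For the converse, take a run of gentle steps and hide each $x\in M$ in all its lifetimes except the first and last. The entry of $x$ in the type changes at most twice in each of these two lifetimes. Apart from that, it can change only at the first and last reset of $x$. ∎

### 4.3 Paths of constant type

Fix a type $\theta$. For $1\le i\le k$, let $E_i$ consist of the abstract steps between configurations of type $\theta$ that are witnessed by a delay, or by an edge accessing none of $y_{i+1},\dots,y_k$. Then $E_1\subseteq\dots\subseteq E_k$, and $E_k$ contains all abstract steps within type $\theta$.

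We construct a formula for $E_i^*$ by induction on $i$.

Steps of $E_i$ preserve the tuple $J=(J_{i+1},\dots,J_k)$ of invariant intervals of $y_{i+1},\dots,y_k$. At most $n$ such tuples occur. We treat each separately, restricting to modes with that tuple, and take the union at the end.

For $x\in M$, let $V_x$ be $[0,\infty)$ if $\theta(x)$ is positive, $(-\infty,0]$ if it is negative, and $\{0\}$ otherwise. Put
$$V^i=\prod_{x\in M}V_x\ \times\ \{0\}^i\ \times\ \prod_{j>i}\overline{J_j},$$
where the middle factor corresponds to $y_1,\dots,y_i$ and the bar denotes closure.

**Invariance.** *Applying $u\mapsto\lambda u+w$, with $\lambda>0$ and $w\in V^i$, to both ends of an $E_i$-step gives an $E_i$-step.*

To see this, apply the same map to the witness. The signs of the variables in $M\cup\{y_1,\dots,y_i\}$ are unchanged. For $j>i$, the variable $y_j$ is neither tested nor reset. It stays in its invariant because $\lambda J_j+\overline{J_j}\subseteq J_j$. A delay of duration $t$ becomes a delay of duration $\lambda t$ with the same rates. So the image is again a witness.

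Let $Z_i$ be the set of configurations of type $\theta$ with tuple $J$ and $y_1=\dots=y_i=0$. Then $Z_i\subseteq Q\times V^i$, and the maps above preserve $Z_i$. We construct a formula for a relation $F_i$ with these properties:

- (i) $F_i$ contains the identity and is contained in $E_i^*$.
- (ii) $F_i$ is invariant under the maps above.
- (iii) $F_i$ relates the endpoints of every $E_i$-path that has no interior configuration in $Z_i$.

*Case $i=1$.* Let $E_1^+$ and $E_1^-$ consist of the $E_1$-steps with $y_1$ positive, respectively negative, at both ends. By the invariance argument, they are stable for the cones obtained from $V^1$ by replacing the $y_1$-factor by $[0,\infty)$, respectively $(-\infty,0]$. Lemma 5 gives formulas for their closures. Put
$$F_1=E_1^{\le1}\,\big((E_1^+)^*\cup(E_1^-)^*\big)\,E_1^{\le1}.$$
Properties (i) and (ii) are immediate. For (iii), $y_1$ is nonzero at every interior configuration. Since steps are gentle, it has the same sign at all of them.

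*Case $i\ge2$.* Using the induction hypothesis, put
$$F_i=E_i^{\le1}\,E_{i-1}^*.$$
Property (i) is immediate. Property (ii) holds because $V^i\subseteq V^{i-1}$ for every choice of $J_i$. By (N), every step in $E_i\setminus E_{i-1}$ starts in $Z_i$. In a path as in (iii), only the first step can do so. This proves (iii).

Now cut any $E_i$-path at all its visits to $Z_i$. By (i) and (iii),
$$E_i^*=F_i\,\big(F_i\cap(Z_i\times Z_i)\big)^*\,F_i.$$
By (ii), the relation in parentheses is $V^i$-stable. Lemma 5 gives a formula for its closure, which completes the induction.

Each level, including the union over $J$, multiplies the formula size by $(nd)^{O(1)}$. So the formula for $E_k^*$ has size $(2^d|A|)^{O(k)}$.

*Proof of Proposition 6.* Let $W$ be the union of the relations $E_k^*$ over the at most $4^d$ types. By Lemma 7, $s\to^*s'$ holds exactly when
$$(\alpha_\emptyset(s),\alpha_\emptyset(s'))\in\big(W\,\Rightarrow^{\le1}\big)^{6d+1}.$$
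All the constructions take time polynomial in the size of their output. ∎

## 5. Proof of Theorem 1

**Part 1.** By subdividing delays, a run of duration at most $T$ can be cut into $5RT+1$ possibly empty runs, each of duration at most $1/(5R)$.

Apply Proposition 6 to $H^\circ$. With Lemma 4, this gives a formula of size $|H|^{O(d^2)}$ for reachability by one such short run. Compose $5RT+1$ copies of it, and require $\tau$ to start at 0 and end at $t\le T$.

**Part 2, bounded flows.** Linear programming gives a bound $R\le2^{|H|^{O(1)}}$ on the rates. The formula of Part 1 therefore has exponential size, and TBR is in NEXPTIME. Hardness holds already when all variables are monotone [2].

**Part 2, unbounded rate intervals.** Suppose each flow is the product of a bounded polyhedron with unbounded intervals for some variables of $M$. We reduce to bounded flows. We describe the construction for direction $+1$; direction $-1$ is its mirror image.

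A *gap* is a connected component of $\mathbb R\setminus K$. The new automaton $H'$ stores in its location, for each $x\in M$, an optional gap called the *credit* of $x$. Initially there are no credits. All copies of a location keep its invariant.

The main copies of a location have empty flow. The edges of $H$ connect main copies and erase the credits of the variables they reset.

To delay in $\ell$, the automaton $H'$ enters an auxiliary copy indexed by a set $U\subseteq M$. In this copy, each unbounded rate interval $I$ is cut down to $I\cap(-\infty,\inf I+1]$. We also require $\dot x>0$ for $x\in U$ and $\dot x=0$ for $x\in M\setminus U$. A new clock, reset on entry and required to be positive on exit, forces time to pass. By convexity of flows, each visit amounts to one delay.

On returning to a main copy, $H'$ does the following for each $x\in U$, using guards on $x$.

1. If the rate interval of $x$ in $\ell$ was unbounded and $x$ lies in a gap, that gap becomes its credit.
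2. If $x$ now lies in its credit $G$ and $\sup G<\infty$, then $H'$ may reset $x$ to $\sup G$. Call this a *boost*.

The new edges access only monotone variables. So $H'$ is nested. It has bounded flows, one more variable, and size $|H|^{O(d)}$.

*From $H'$ to $H$.* Remove each boost and add its amount to the delay that last set the credit $G$. This is allowed because the rate interval of that delay is unbounded above. The values of $x$ between that delay and the delay just before the boost are raised. They stay in $G$, because $x$ strictly increases during the latter delay. Hence all guards and invariants still hold.

*From $H$ to $H'$.* Subdivide delays so that no variable of $M$ crosses an element of $K$ in the interior of a delay. Follow the same steps, capping each rate from an unbounded interval $I$ at $\inf I+1$. Capping keeps positive rates positive.

We maintain the following in main copies: each simulated value either equals the true value, or is smaller, lies in the same gap, and has that gap as its credit. A lag first arises in a capped delay, which sets the credit. When the true value reaches the upper end of the gap, it does so in a delay with $x\in U$, and a boost removes the lag. Resets of $H$ choose the same value in both runs. Guards and invariants cannot distinguish values in the same gap, and the invariant holds just before a boost by convexity.

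Both simulations preserve duration. Applying Part 1 to $H'$ still gives a formula of size exponential in the original input. ∎

## 6. Proof of Theorem 2

### 6.1 The source problem

For words $a,c$ of equal length, let $a\times c$ be the word of pairs with tracks $a$ and $c$. Endrullis, Shallit and Smith [7] proved that the following problem, ACCEPTS-SHIFT, is undecidable.

> Given $\Gamma=\{1,\dots,\kappa-1\}$ and a regular language $L$ over $\{0,\dots,\kappa-1\}^2$, does $L$ contain $p0^s\times0^sp$ for some $p\in\Gamma^*$ and $s\ge0$?

By intersecting $L$ with a regular language, we may assume that first tracks lie in $\Gamma^*0^*$ and second tracks in $0^*\Gamma^*$. The question is then whether some $a\times c\in L$ and $s\ge0$ satisfy
$$c_i=a_{i-s}\quad\text{for all }i\ge1,\tag{3}$$
where out-of-range letters are 0. Indeed, (3) forces the nonzero parts of the tracks to agree. Since the tracks have equal length, they then also have equally many zeros.

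Put $\beta=\kappa^2+1$, and identify the pair $(a_i,c_i)$ with the digit $a_i+\kappa c_i\le\beta-2$. For a word $w=w_1\cdots w_h$ of digits, write $[w]=\sum_iw_i\beta^{-i}$.

### 6.2 A program with one register

We use a nondeterministic finite-state program with one register $r\ge0$, initially 0. Its instructions are as follows, where $\mu$ is a positive integer.

| Instruction | Effect | Duration |
|---|---|---|
| $\mathrm{guess}(\mu)$, used when $r=0$ | $r:=\rho$ for any $\rho\ge0$ | $\mu\rho$ |
| $\mathrm{mul}(\mu)$ | $r:=\beta r$ | $\mu$ times the old $r$ |
| $\mathrm{clear}$ | $r:=0$ | the old $r$ |

Between instructions, the program may test $r=1$ or test the elapsed time for equality with an integer.

Let $L'$ be a regular language over $\{0,\dots,\beta-2\}$. The subroutine $\mathrm{Gen}(L')$ first executes $\mathrm{guess}(1)$. It then generates some $w\in L'$ from right to left, using a finite automaton, and executes $\mathrm{mul}(\beta-1-w_i)$ for each letter $w_i$. Finally, it tests $r=1$ and executes $\mathrm{clear}$.

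If $|w|=h$, the test succeeds exactly when the guess was $\beta^{-h}$. In that case $r=\beta^{-i}$ just before $w_i$ is processed. The total duration is
$$\beta^{-h}+\sum_{i=1}^h(\beta-1-w_i)\beta^{-i}+1=2-[w].$$

The full program is:

1. Run $\mathrm{Gen}(L)$, generating a word $w$.
2. Execute $\mathrm{guess}(\kappa+1)$, and then $\mathrm{mul}(\beta-1)$ any number $s\ge0$ of times.
3. Test that the elapsed time is 2.
4. Execute $\mathrm{clear}$.
5. Run $\mathrm{Gen}(\{0,\dots,\kappa-1\}^*)$, generating a word $u$.
6. Test that the elapsed time is 4, and accept.

Let $\rho$ be the guess in line 2. That line ends with register value $U=\beta^s\rho$ and has duration
$$(\kappa+1)\rho+(\beta^s-1)\rho=U+\kappa\beta^{-s}U.$$
Line 4 has duration $U$. So the two time tests succeed exactly when
$$[w]=U+\kappa\beta^{-s}U\qquad\text{and}\qquad U=[u].$$

These equations give $[w]=\sum_i(u_i+\kappa u_{i-s})\beta^{-i}$. Both sides are finite base-$\beta$ expansions, so their digits agree. Writing $w=a\times c$, we get $a_i=u_i$ and $c_i=u_{i-s}$ for all $i\ge1$. This is (3).

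Conversely, if $w=a\times c\in L$ satisfies (3), the choices $u=a$ and $\rho=\beta^{-s}[a]$ pass both tests.

Thus the program can accept if and only if the instance is positive, and every accepting execution has duration 4.

### 6.3 Implementation

One of $x,y$ holds the register, and the other is 0. Each instruction node of the program gets two locations, according to which variable holds the register. The table gives the rates $(\dot x,\dot y)$ and exit conditions for a location entered with $(x,y)=(r,0)$. The other case is symmetric.

| Instruction | Setting (a) | Setting (b) |
|---|---|---|
| $\mathrm{guess}(\mu)$ | $(1/\mu,\,0)$; exit at any time | the same |
| $\mathrm{mul}(\mu)$ | $(-1/\mu,\,\beta/\mu)$; exit when $x=0$ | $((\beta-1)/\mu,\,\beta/\mu)$; exit when $x=y$, resetting $x$ |
| $\mathrm{clear}$ | $(-1,\,0)$; exit when $x=0$ | $(0,\,1)$; exit when $x=y$, resetting both |

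In both settings, $\mathrm{mul}(\mu)$ can exit exactly after time $\mu r$, and it leaves $(x,y)=(0,\beta r)$. Likewise, $\mathrm{clear}$ can exit exactly after time $r$, and it leaves $(0,0)$.

The program's tests are added to the exit guards, with $z$ measuring elapsed time. To make all rates integers, multiply $x$ and $y$ by a common denominator of the rates, and scale the tests $r=1$ accordingly.

The accepting location is reachable within time 4 if and only if the program can accept. ∎

Corollary 3 follows from Theorem 1(2) and Theorem 2(a). If the total number of variables is also restricted, these theorems leave the decidability of one case open: exactly two variables, both non-monotone.
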